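\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IL}{\mathbb{L}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{A short proof of the isometry theorem for circle-valued persistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Broomhead and Pirashvili introduced interleaving and bottleneck distances for persistence modules of type $\tilde{A}$, and showed that they are equal. This paper gives a short proof of their theorem which treats regular and non-regular modules together. An interleaving is written as a pair of matrices of polynomials in two variables, and Hall's marriage condition is read off from the lowest order term of one determinant.
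\end{abstract}

\maketitle

{\small
\setcounter{tocdepth}{1}
\tableofcontents
}

\section*{Introduction}

Persistent homology attaches to a data set an algebraic object, the persistence module, and summarises it by a barcode. For this summary to be useful in the presence of noise, nearby modules must have nearby barcodes. An isometry theorem is the sharpest statement of this kind: it says that the interleaving distance $d_I$ between two modules equals the bottleneck distance $d_B$ between their barcodes.

\subsection*{Classical persistence}
For modules indexed by the real line, the stability inequality $d_B\leq d_I$ is due to Chazal et al.\ \cite{Chaz}, and its converse to Lesnick \cite{Les}. Two later proofs of stability are relevant here. Bauer and Lesnick \cite{BL} construct a matching of barcodes by factoring a morphism through its image. Bjerkevik \cite{Bjer} obtains a matching from Hall's marriage theorem, whose hypothesis he verifies by a rank argument.

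\subsection*{Zig-zag persistence}
When the maps in a module are allowed to alternate in direction, there is no longer an obvious shift with which to define interleavings. One can instead pass to two-parameter modules \cite{BotLes,Bjer}, or to the derived category \cite{HIY}. Both approaches lead to isometry theorems.

\subsection*{Circle-valued persistence}
The level sets of a tame map to the circle give a representation of a quiver of type $\tilde{A}$ \cite{BD,BH}. For any acyclic quiver of this type, Broomhead and Pirashvili \cite{BP} use the inverse Auslander-Reiten translate as the shift, and take the barcode $\cB(M)$ to be a multiset of curves on an annulus. Their main result is the following.

\begin{theorem*}[Theorem~\ref{isometry}]
For all persistence modules $M$ and $N$ of type $\tilde{A}$,
\[ d_I(M,N)=d_B(\cB(M),\cB(N)). \]
\end{theorem*}

The proof in \cite{BP}, which is the only earlier one that we know, falls into two parts. Non-regular modules are handled with Hall's theorem, and regular modules by developing the induced matchings of \cite{BL} in a tube.

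We replace both parts by one observation. Within any component of the Auslander-Reiten quiver, morphisms are polynomials in two variables $x,y$, and the two maps of a $\delta$-interleaving compose to $(xy)^{2\delta}$, which has total degree $4\delta$. Between two bars that are too far apart to be matched, these maps contain only terms of total degree greater than $2\delta$. Going to such a bar and back therefore contributes only terms of total degree greater than $4\delta$, so discarding these bars leaves the lowest order term of the composite unchanged. The composite still has non-zero determinant, and this gives Hall's condition (Lemma~\ref{hall}).

The plan of verifying Hall's condition by a rank computation, from which distant bars are discarded, is Bjerkevik's. What is new is the use of the degree of a morphism in place of his ordering of the bars, which does not descend to the annulus in general.

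\subsection*{Other related constructions}
Moy \cite{Moy} has recently proved the classical isometry theorem by matrix reduction, using the order of births and deaths along the line. The coordinates that we use on the derived category are classical and come from Geigle and Lenzing \cite{GL}. Their relation to curves on an annulus is worked out by Chen, Ruan and Zhang \cite{CRZ}.

\subsection*{Structure of the paper}
Section~\ref{Prelim} writes morphisms as polynomials. Sections~\ref{Interleaving} and~\ref{Bottleneck} recall the two distances and express them in this notation. The theorem is proved in Section~\ref{Stability}, without using any result of \cite{BP}. Section~\ref{Comparison} compares the argument with earlier ones, and Section~\ref{Examples} gives two examples.

\section{Preliminaries from representation theory}\label{Prelim}

Fix an algebraically closed field $\kk$ and a quiver $Q$ of type $\tilde{A}_{p,q}$, that is, a cycle with $p\geq 1$ arrows in one direction and $q\geq 1$ in the other. A \emph{persistence module} is a finite dimensional representation of $Q$, viewed as an object of the bounded derived category $\cD=D^b(\mathsf{mod}(\kk Q))$. This category is Krull-Schmidt, and its Auslander-Reiten translate $\tau$ is an autoequivalence. A \emph{component} will mean a connected component of the Auslander-Reiten quiver of $\cD$.

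\subsection{The derived category}
Grade $S=\kk[x_1,x_2]$ by the group $\IL=\IZ^2/\IZ(p,-q)$, with $\deg x_1=(1,0)$ and $\deg x_2=(0,1)$. Let $\cH$ be the category of finitely generated graded $S$-modules modulo the finite dimensional ones. For $w\in\IL$, let $\cO(w)\in\cH$ be the shifted free module $S(w)$. We quote the following standard description; see \cite[Section~2]{CRZ} for a summary, and \cite{Hap} for the independence of $\cD$ from the order of the arrows of $Q$.

\begin{theorem}[Geigle-Lenzing \cite{GL}]\label{GLthm}
The category $\cH$ is hereditary, and $\cD\simeq D^b(\cH)$. Moreover:
\begin{enumerate}
\item The functor $\tau^{-1}$ is the degree shift by $(1,1)$.
\item An indecomposable object of $\cH$ is either some $\cO(w)$ or has finite length. We have $\Hom(\cO(w),\cO(w'))=S_{w'-w}$, with composition given by multiplication.
\item The objects of finite length form pairwise orthogonal tubes, one supported at each point of the projective line. They admit no non-zero morphism to any $\cO(w)$.
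\end{enumerate}
\end{theorem}

For each $n\in\IZ$ the objects $\cO(w)[n]$ form a component, called \emph{non-regular}. The preprojective modules lie in one of these and the preinjective modules in the next. All other components are shifts of tubes, and we also call them tubes.

Localisation identifies a tube of rank $r$ with the category of finite dimensional $\IZ/r$-graded $\kk[z]$-modules, where $z$ has degree $1$ and acts nilpotently. It identifies $\tau^{-1}$ with the degree shift by $1$. Explicitly, at the point $x_1=0$ one sets $x_2=1$, so that $z=x_1$ and $r=p$, and the point $x_2=0$ is symmetric. At any other point one inverts $x_1x_2$ and takes the degree zero part. Then $z=x_1^px_2^{-q}-\lambda$ for some $\lambda\in\kk^*$, we have $r=1$, and multiplication by $x_1x_2$ trivialises the shift.

\subsection{Morphisms in a component}
To a component $\cC$ we attach a group $\Gamma$ and a length function $\ell$ on $\Gamma$:
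\begin{align*}
\Gamma&=\IZ^2/\IZ(p,-q), & \ell(u,v)&=\infty, && \text{if $\cC$ is non-regular,}\\
\Gamma&=\IZ^2/\IZ(r,r), & \ell(u,v)&=u-v, && \text{if $\cC$ is a tube of rank $r$.}
\end{align*}
The monomial $x^ay^b\in\kk[x,y]$ has \emph{$\Gamma$-degree} $(a,b)\in\Gamma$ and \emph{total degree} $a+b\in\IZ$. We set $y^\infty=0$.

\begin{lemma}\label{poly}
The indecomposable objects of $\cC$ can be identified with the elements of $\Gamma$ of positive length in such a way that
\[ \Hom(X,Y)=\big(\kk[x,y]/(y^{\ell(X)})\big)_{Y-X}, \]
where the subscript is a $\Gamma$-degree, and composition is multiplication. The functor $\tau^{-1}$ adds $(1,1)$ to objects and leaves polynomials unchanged.
\end{lemma}

\begin{proof}
For a non-regular component this restates Theorem~\ref{GLthm}. The indecomposable objects of a tube are the modules $(u,v):=z^{-u}\kk[z]/z^{-v}\kk[z]$ with $u>v$, where $(u,v)$ is identified with $(u+r,v+r)$ through multiplication by $z^{-r}$. For $a,b\geq0$, let $x^ay^b\colon(u,v)\to(u+a,v+b)$ be induced by the identity of $\kk[z^{\pm1}]$. These maps compose as monomials do, and such a map vanishes exactly when $b\geq u-v$.

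A morphism from $X=(u,v)$ to $Y$ amounts to an element of $Y$ of degree $-u$ that is killed by $z^{u-v}$. Each monomial basis vector of $Y$ of that degree is written as $z^{-u}$ in exactly one representative $(u+a,v+b)$ of $Y$, and then $a\geq0$ and $b<u-v$. It is killed by $z^{u-v}$ exactly when $b\geq0$. This gives the stated basis of $\Hom(X,Y)$. Finally, multiplication by $z^{-1}$ identifies the degree shift of $(u,v)$ with $(u+1,v+1)$ and commutes with the maps $x^ay^b$.
\end{proof}

Thus $x$ and $y$ are the arrows of $\cC$, and the Auslander-Reiten mesh starting at $X$ is the commutative square
\begin{equation}\label{mesh}
\begin{tikzcd}[row sep=tiny]
 & X+(1,0) \arrow[dr,"y"] & \\
X \arrow[ur,"x"] \arrow[dr,"y"'] & & \tau^{-1}X \\
 & X+(0,1) \arrow[ur,"x"'] &
\end{tikzcd}
\end{equation}
in which the lower object is zero if $\ell(X)=1$.

\section{Interleaving distance}\label{Interleaving}

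From now on $\delta$ is a non-negative integer. For an indecomposable object $X$, the transition morphism $\Phi_X\colon X\to\tau^{-1}X$ of \cite{BP} is the composite along one side of the mesh, and $\Phi^n_X\colon X\to\tau^{-n}X$ is the composite of $n$ successive such morphisms. On a direct sum of indecomposable objects, $\Phi^n$ acts diagonally.

The irreducible morphisms in this definition have to be normalised coherently. As in the arguments of \cite{BP}, the meshes should commute and $\tau^{-1}$ should take arrows to arrows. We use the arrows of \eqref{mesh}, so that
\[ \Phi^n_X=(xy)^n. \]
Any other coherent choice works equally well; see Remark~\ref{choices}.

\begin{definition}[\cite{BP}]
Modules $M$ and $N$ are \emph{$\delta$-interleaved} if there are morphisms $f\colon M\to\tau^{-\delta}N$ and $g\colon N\to\tau^{-\delta}M$ with
\[ \tau^{-\delta}g\circ f=\Phi^{2\delta}_M \qquad\text{and}\qquad \tau^{-\delta}f\circ g=\Phi^{2\delta}_N. \]
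The \emph{interleaving distance} $d_I(M,N)$ is the least such $\delta$, or $\infty$ if there is none.
\end{definition}

Write $M_\cC$ for the sum of the indecomposable summands of $M$ that lie in $\cC$.

\begin{lemma}\label{components}
If $M$ and $N$ are $\delta$-interleaved, then so are $M_\cC$ and $N_\cC$.
\end{lemma}

\begin{proof}
By Theorem~\ref{GLthm}(3) and the absence of negative extensions in $\cH$, a morphism between objects of $\cC$ is zero if it factors through another component. Hence the $(\cC,\cC)$-blocks of $f$ and $g$ satisfy the interleaving equations.
\end{proof}

\section{Bottleneck distance}\label{Bottleneck}

\subsection{The geometric model}
By \cite{OPS}, the indecomposable objects of $\cD$ correspond to graded curves on an annulus with $p$ marked points on one boundary circle and $q$ on the other. Such a curve is either an arc between marked points, or a closed curve decorated with a scalar and a positive integer $l$. We identify objects with their curves, and call them \emph{bars}. The \emph{barcode} $\cB(M)$ is the multiset of indecomposable summands of $M$.

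The operations $s$ and $t$ of \cite{BP} move the start and the end of an arc, respectively, to the next marked point. Arcs joining the two circles are all oriented from the same circle, and the other arcs are oriented so that $t$ shortens them. On a closed curve, $s$ raises $l$ by one and $t$ lowers it by one. A trivial curve represents the zero object and is fixed by both operations.

By \cite[Section~5]{OPS}, the mesh starting at $X$ has middle terms $sX$ and $tX$. It ends at $tsX$, which equals $stX$ if $tX$ is non-trivial. Comparison with \eqref{mesh} gives
\begin{equation}\label{st}
sX=X+(1,0),\qquad tX=X+(0,1).
\end{equation}
Indeed, this holds at the mouth of a tube. It also holds at a chosen object of a non-regular component, after exchanging the names of $s$ and $t$ there if necessary, which does not affect the definitions below. Since opposite sides of a mesh carry the same label, it then holds throughout the component. In particular $\ell(X)$ is the length used in \cite{BP}, namely the least $n$ for which $s^nX$ or $t^nX$ is trivial.

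\subsection{Matchings}

\begin{definition}[\cite{BP}]
Bars $X$ and $Y$ are \emph{$\delta$-equivalent} if $t^{m_1}s^{m_2}X$ and $t^{n_1}s^{n_2}Y$ are equal and non-trivial for some $0\leq m_1,m_2,n_1,n_2\leq\delta$. A \emph{$\delta$-matching} of two barcodes is a partial bijection between them which pairs only $\delta$-equivalent bars, and which covers every bar of length greater than $2\delta$ in either barcode. The \emph{bottleneck distance} $d_B$ is the least $\delta$ for which a $\delta$-matching exists, or $\infty$ if there is none.
\end{definition}

\begin{lemma}\label{box}
Bars $X$ and $Y$ are $\delta$-equivalent if and only if they lie in the same component and $Y-X=(a,b)$ in $\Gamma$ for some integers with $|a|,|b|\leq\delta$.
\end{lemma}

\begin{proof}
The forward implication follows from \eqref{st}. Conversely, choose representatives $(u,v)$ and $(u',v')$ whose coordinates differ by at most $\delta$. Both can be moved to $(\max\{u,u'\},\max\{v,v'\})$ by at most $\delta$ applications of $s$ followed by at most $\delta$ applications of $t$. This element has positive length because $X$ and $Y$ do.
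\end{proof}

\section{Stability for persistence modules}\label{Stability}

Call a bar \emph{long} if its length is greater than $2\delta$. The following lemma is the heart of the proof.

\begin{lemma}\label{hall}
Let $M=\bigoplus_i M_i$ and $N=\bigoplus_j N_j$ be $\delta$-interleaved, with all the indecomposable summands $M_i$ and $N_j$ in one component. Let $A$ be a set of indices of long bars $M_i$, and let $B$ be the set of $j$ such that $N_j$ is $\delta$-equivalent to $M_i$ for some $i\in A$. Then $|A|\leq|B|$.
\end{lemma}

\begin{proof}
Using Lemma~\ref{poly}, represent the entries of $f$ and $\tau^{-\delta}g$ by $\Gamma$-homogeneous polynomials
\[ F_{ji}\colon M_i\to\tau^{-\delta}N_j, \qquad G_{kj}\colon\tau^{-\delta}N_j\to\tau^{-2\delta}M_k. \]
Let $\equiv$ denote equality in $\kk[x,y]$ up to terms of total degree greater than $4\delta$, and let $i,k\in A$.

First, the interleaving equation gives
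\begin{equation}\label{product}
\sum_j G_{kj}F_{ji}\equiv\begin{cases}(xy)^{2\delta} & \text{if } i=k,\\ 0 & \text{otherwise.}\end{cases}
\end{equation}
Indeed, the two sides represent the same morphism $M_i\to\tau^{-2\delta}M_k$, so they differ by monomials $x^ay^b$ with $b\geq\ell(M_i)$. These occur only in a tube, where $a-b=\ell(M_k)-\ell(M_i)$. Hence $a+b\geq\ell(M_k)+\ell(M_i)>4\delta$.

Next, suppose that $j\notin B$. If $F_{ji}$ contained a monomial $x^ay^b$ with $a+b\leq2\delta$, then $N_j-M_i=(a-\delta,b-\delta)$, and Lemma~\ref{box} would give $j\in B$. So every term of $F_{ji}$ has total degree greater than $2\delta$, and the same argument applies to $G_{kj}$. Therefore $G_{kj}F_{ji}\equiv0$.

We may thus restrict the sum in \eqref{product} to $j\in B$. In terms of the $A\times B$ submatrix of $G$ and the $B\times A$ submatrix of $F$, this says that
\[ G_{AB}F_{BA}\equiv(xy)^{2\delta}\,\mathrm{Id}_A. \]
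The determinant of the left-hand side has lowest order term $(xy)^{2\delta|A|}$, so it is non-zero. Hence $F_{BA}$ has rank $|A|$ over the field $\kk(x,y)$, and $|A|\leq|B|$.
\end{proof}

Recall Hall's theorem \cite{Hall}: a set of vertices on one side of a finite bipartite graph can be mapped injectively to neighbouring vertices, provided that each of its subsets $A$ has at least $|A|$ neighbours.

\begin{proposition}\label{stable}
If $M$ and $N$ are $\delta$-interleaved, then there is a $\delta$-matching of $\cB(M)$ and $\cB(N)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{components} we can match one component at a time. Apply Lemma~\ref{hall} and Hall's theorem, first as stated and then with $M$ and $N$ exchanged. This gives an injection $\pi$ from the long bars of $\cB(M)\sqcup\cB(N)$ to $\cB(M)\sqcup\cB(N)$, which sends each to a $\delta$-equivalent bar of the other barcode.

We finish with the standard argument of Mendelsohn and Dulmage \cite{MD}. The arrows $X\mapsto\pi(X)$ form disjoint cycles of even length and paths, and the last bar of each path is not long. Select alternate arrows on each cycle and each path, beginning on a path with its first arrow. The selected arrows form a matching which covers every long bar.
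\end{proof}

\begin{proposition}\label{converse}
If there is a $\delta$-matching of $\cB(M)$ and $\cB(N)$, then $M$ and $N$ are $\delta$-interleaved.
\end{proposition}

\begin{proof}
For each matched pair $X,Y$, write $Y-X=(a,b)$ as in Lemma~\ref{box}. Give $f$ and $g$ the entries
\[ x^{\delta+a}y^{\delta+b}\colon X\to\tau^{-\delta}Y \qquad\text{and}\qquad x^{\delta-a}y^{\delta-b}\colon Y\to\tau^{-\delta}X, \]
and let all other entries be zero. On a matched bar the relevant composite is $(xy)^{2\delta}=\Phi^{2\delta}$. On an unmatched bar $X$ it is zero, and so is $\Phi_X^{2\delta}$ because $\ell(X)\leq2\delta$.
\end{proof}

Propositions~\ref{stable} and~\ref{converse} together give the theorem.

\begin{theorem}[Isometry Theorem]\label{isometry}
Persistence modules $M$ and $N$ of type $\tilde{A}$ are $\delta$-interleaved if and only if their barcodes admit a $\delta$-matching. In particular,
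\[ d_I(M,N)=d_B(\cB(M),\cB(N)). \]
\end{theorem}

\begin{remark}\label{choices}
The proof applies to arbitrary objects of $\cD$, and it does not depend on our normalisation of $\Phi$. Proposition~\ref{converse} uses only that the arrows satisfy the mesh relations and are preserved by $\tau^{-1}$. For Lemma~\ref{hall}, note that any irreducible morphism is represented by a polynomial with zero constant term and non-zero linear part. So for any choice of arrows and any long bar $X$, the morphism $\Phi_X^{2\delta}$ is represented by a polynomial whose lowest order part has total degree exactly $4\delta$. The determinant is then non-zero for the same reason as before.
\end{remark}

\section{Comparison with prior proofs}\label{Comparison}

Bjerkevik \cite{Bjer} orders the bars by a real-valued function of their endpoints, and shows that the product of the two restricted matrices is triangular. In our coordinates the corresponding function would be $u+v$. This is not defined on $\Gamma$ for a tube, nor for a non-regular component with $p\neq q$. The total degree of a monomial is defined in every case, and it removes the need to order the bars or to lift them to a cover.

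For regular modules, \cite[Section~7]{BP} proves a structure theorem for submodules and quotients in a tube, constructs induced matchings, and bounds their displacement using Serre duality and an induction. In Lemma~\ref{hall}, the only step specific to tubes is the inequality $a+b\geq\ell(M_k)+\ell(M_i)$.

For non-regular modules, \cite[Section~6]{BP} applies Hall's theorem to the graph which joins $X$ to $Y$ when both $\Hom(X,\tau^{-\delta}Y)$ and $\Hom(\tau^{-\delta}Y,\tau^{-2\delta}X)$ are non-zero. It then deduces that joined bars are $\delta$-equivalent. This deduction can fail when $p\neq q$, as Section~\ref{winding} shows. Lemma~\ref{hall} works with $\delta$-equivalence from the outset, so it does not need this step.

\section{Examples}\label{Examples}

\subsection{Jordan blocks}
In a tube of rank one, $\ell$ identifies $\Gamma$ with $\IZ$. By Lemma~\ref{box}, two Jordan blocks with the same eigenvalue are $\delta$-equivalent exactly when their sizes differ by at most $2\delta$. Suppose that $M$ and $N$ lie in this tube and have block sizes $\mu_1\geq\mu_2\geq\cdots$ and $\nu_1\geq\nu_2\geq\cdots$, padded with zeros. Matching in order of size is optimal, so
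\[ d_I(M,N)=\max_i\big\lceil|\mu_i-\nu_i|/2\big\rceil. \]

\subsection{A composite that winds around the annulus}\label{winding}
Take $(p,q)=(1,4)$ and $\delta=1$, and choose preprojective modules $X$ and $Y$ with $Y-X=(-1,2)=(0,-2)$ in $\Gamma$. There are non-zero morphisms
\[ X\xrightarrow{\;y^3\;}\tau^{-1}Y\xrightarrow{\;xy^3\;}\tau^{-2}X. \]
However, every representative of $Y-X$ has second coordinate congruent to $2$ modulo $4$, so $X$ and $Y$ are not $1$-equivalent. The composite $xy^6$ has the same source and target as $\Phi_X^2=x^2y^2$, but it has total degree $7$ rather than $4$. It is one of the terms discarded in the proof of Lemma~\ref{hall}.

\end{document}
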